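\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,natbib,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\tb}{\bar{\mathbf{t}}}

\begin{document}

\title{Capacity Games with Function Bids:\\ The Exact Range of Costs and Uniqueness of the Outcome}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper considers a buyer with uncertain demand who reserves capacity from $n$ competing suppliers, each quoting one price schedule for reservation and another for execution. Anderson, Chen and Shao showed that, if the optimal supply chain profit is submodular, then some equilibrium is efficient and pays every supplier its marginal contribution. For three or more suppliers they verified this hypothesis when execution costs are linear and reservation costs are convex. We find the exact range of costs for which the conclusion is guaranteed. Over the useful range of capacity, the marginal execution cost $c$ and the ratio $e/(\rho-c)$ must be non-decreasing, where $e$ is the marginal reservation cost and $\rho$ is the retail price. This covers all convex costs and some economies of scale. Within this range we describe all equilibria that price execution at cost and have non-decreasing reservation margins, and we prove that they all give the same profits. With smooth costs, efficiency survives margins on execution as well. With unrestricted bids, the worst-case efficiency is exactly $1/n$. In the general capacity game, we replace submodularity by $n+1$ inequalities that are necessary and sufficient.
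\end{abstract}

\section{Introduction}

Capacity usually has to be built before demand is known. A buyer who wants it to be available pays for it twice: once to reserve it, and again for the part that she uses. The costs behind these payments are seldom linear. A generator that owns several plants, for example, runs the cheapest first, so its marginal execution cost rises with output. Its marginal cost of capacity may rise or fall.

\citet{ACS19} (hereafter ``ACS'') model this market as a game in which suppliers first quote price schedules and the buyer then reserves and executes. Their Theorem~2 constructs equilibria in which the buyer's choice is optimal for the supply chain and each supplier earns its marginal contribution. We call this the Vickrey--Clarke--Groves (VCG) outcome. The theorem assumes that the optimal supply chain profit is submodular in the set of suppliers, and that all optimal solutions use the same suppliers. For a homogeneous product and more than two suppliers, their Theorem~3 verifies submodularity when marginal execution costs are constant and marginal reservation costs are non-decreasing. This leaves two questions. For which costs is the VCG outcome an equilibrium? And when is it the only one?

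Our first contribution is an exact answer to the first question. Call a supplier \emph{regular} if its marginal execution cost $c$ and its newsvendor ratio $e/(\rho-c)$ are non-decreasing over its useful range of capacity. If all suppliers are regular, then the VCG outcome is an equilibrium for every demand distribution and every concave revenue function with slope at most $\rho$. If one supplier is not regular, then there is a market with two costless rivals in which \emph{no} equilibrium has this outcome (Theorem~\ref{thm:domain}). For the general game of ACS, where a bid may depend on purchases from rivals, we also give a necessary and sufficient condition instance by instance (Theorem~\ref{thm:exist}).

Our second contribution is to pass from some equilibria to all equilibria. ACS show that, in responding to its rivals, a supplier loses nothing by pricing execution at cost and adding a margin to the reservation cost. We determine every equilibrium of this kind with non-decreasing margins, and show that for regular suppliers each has the VCG outcome (Theorem~\ref{thm:unique} and Corollary~\ref{cor:main}). If costs are smooth, then equilibria remain efficient when execution carries a margin too (Theorem~\ref{thm:eff}). One might hope that every equilibrium has the VCG outcome, whatever the bids. This is false even for smooth convex costs, and we find the exact worst-case loss (Proposition~\ref{prop:poa}).

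Section~\ref{sec:lit} discusses earlier work and Section~\ref{sec:model} sets out the model. Section~\ref{sec:eq} treats the general game, and Section~\ref{sec:fb} the game with function bids. Section~\ref{sec:disc} tests the assumptions and Section~\ref{sec:concl} concludes. Proofs are collected in the appendix.

\section{Literature review}\label{sec:lit}

Competition in supply options was studied by \citet{MS09} for constant prices and by \citet{ACS17} for indivisible blocks. The closest work is ACS, whose model and theorem numbers we follow. Its journal version \citep{ACS22} adds applications to unreliable suppliers, spot markets and bundling, and compares suppliers' profits across equilibria. The submodularity proof of ACS rests on laminar and $M^\natural$-concavity \citep[see also][]{CL21}, and needs a fixed ranking of suppliers by execution cost. No such ranking exists when marginal cost curves overlap. We rank small blocks of capacity instead, as in the screening curve method \citep{Green05}, and apply the theorem of \citet{Shapley62} on substitutes in the assignment problem.

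Bids of cost plus a lump sum correspond to the truthful bids of \citet{BW86}, who showed that they support efficient equilibria of menu auctions. \citet{LL01} and \citet{AM02} relate the resulting profits to marginal contributions. Other equilibria can be inefficient or divide the profit differently \citep{AY89,CD09}, and Theorem~\ref{thm:exist} uses their familiar device of offers that are made but not accepted. Theorem~\ref{thm:domain}(b) is a maximal domain result in the style of \citet{GS99} and \citet{AM02}. Those results construct rivals from a rich class of valuations, whereas our rivals must be capacity suppliers.

\citet{BNP14} prove that equilibrium profits are unique when each seller posts one price for one item and the buyer's valuation is monotone and submodular. The uniqueness statement in Theorem~\ref{thm:unique} reduces to theirs when each supplier has one indivisible block, and our proof develops their argument. With price schedules, a supplier can also withhold part of its capacity. Submodularity in the set of sellers is then no longer enough (Example~\ref{ex:set}).

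\section{Model setup}\label{sec:model}

The suppliers are $N=\{1,\dots,n\}$, with $n\ge2$. The buyer reserves $\bt\in\bT=T_1\times\dots\times T_n$. Each $T_i\subseteq\mathbb{R}_+$ is compact, contains $0$, and has largest element $\bar t_i>0$. She then observes a random state $D$, executes $\bs(D)\in X(\bt)$ and receives $V(D,\bs(D))$. Here $s_i=0$ whenever $t_i=0$. We call $x=(\bt,\bs)$, with $\bs$ measurable, a \emph{policy}, and we usually omit the argument of $\bs$.

Supplier $i$ has reservation cost $E_i(\bt)$ and execution cost $C_i(\bs)$, and bids payments $R_i(\bt)$ and $P_i(\bs)$. These four functions are real-valued and lower semi-continuous, and vanish when the $i$th coordinate is zero. The profits of the supply chain and of supplier $i$ are
\begin{align*}
\Pi(x)&=\EE\Big[V(D,\bs)-\sum_j\big(C_j(\bs)+E_j(\bt)\big)\Big],\\
\pi_i(x)&=R_i(\bt)-E_i(\bt)+\EE[P_i(\bs)-C_i(\bs)].
\end{align*}
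The suppliers bid simultaneously, with complete information, and the buyer maximizes $\Pi(x)-\sum_j\pi_j(x)$. As in ACS, we take all maxima to be finite and attained, consider pure Nash equilibria, and use the following rule throughout.

\begin{assumption}[Tie-Breaking]\label{as:tie}
Among her optimal policies, the buyer picks one that maximizes $\Pi$.
\end{assumption}

For capacity limits $\bk\in\bT$, define
\[
\Phi(\bk)=\max\{\Pi(\bt,\bs):\bt\le\bk\}.
\]
The optimal profit $\Pi^*(S)$ with suppliers $S\subseteq N$ is the value of $\Phi$ when $k_i=\bar t_i$ on $S$ and $k_i=0$ elsewhere. Put
\[
M_i=\Pi^*(N)-\Pi^*(N\setminus\{i\}),\qquad U^*=\Pi^*(N)-\sum_iM_i .
\]
In the \emph{VCG outcome}, supplier $i$ earns $M_i$ and the buyer earns $U^*$. In particular, her policy is \emph{efficient}, meaning that it maximizes $\Pi$.

A bid is \emph{cost-plus} if $P_i=C_i$ and $R_i(\bt)=E_i(\bt)+\mu_i(t_i)$, where the \emph{margin} $\mu_i$ is non-decreasing and lower semi-continuous with $\mu_i(0)=0$. The lump-sum and power function bids of ACS are of this form. Unless we say otherwise, the admissible bids can be any set that includes the cost-plus bids. Thus deviations need not be cost-plus.

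\section{Best responses and the set of equilibria}\label{sec:eq}

Fix the bids. Let $U$ be the buyer's maximum profit, and let $U_i$ be her maximum subject to $t_i=0$. Let
\[
J_i=\max_x\Big\{\Pi(x)-\sum_{j\ne i}\pi_j(x)\Big\}
\]
be her maximum when supplier $i$ bids at cost. We call a policy $x$ \emph{tight} if it is optimal for the buyer and $\pi_i(x)=J_i-U$ for every $i$. The following test restates the best response theorem of ACS.

\begin{lemma}\label{lem:test}
The bids form an equilibrium if and only if $U_i=U$ for all $i$ and some policy is tight. In that case, the policies allowed by Assumption~\ref{as:tie} are exactly the tight ones.
\end{lemma}

It follows that the profits $u$ of the buyer and $z_i$ of the suppliers in any equilibrium satisfy
\begin{equation}\label{eq:nec}
u\ge\Pi^*(\emptyset),\qquad z_i\ge0,\qquad u+z_i\ge\Pi^*(\{i\})\quad(i\in N).
\end{equation}
With unrestricted bids there is no further constraint.

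\begin{theorem}[Existence]\label{thm:exist}
Let all bids be admissible. Let $x^\circ=(\bt^\circ,\bs^\circ)$ maximize $\Pi$ among policies with reservation $\bt^\circ$. Let $u+\sum_iz_i=\Pi(x^\circ)$, with $z_i=0$ whenever $t^\circ_i=0$. There is an equilibrium with these profits in which $x^\circ$ is tight if and only if \eqref{eq:nec} holds. In particular, some equilibrium has the VCG outcome if and only if
\begin{equation}\label{eq:exact}
\sum_{j\notin S}M_j\le\Pi^*(N)-\Pi^*(S)\qquad\text{for all }S\subseteq N\text{ with }|S|\le1 .
\end{equation}
\end{theorem}

Submodularity of $\Pi^*$ gives the inequality in \eqref{eq:exact} for all $2^n$ sets (ACS, Lemma~1). Only $n+1$ of these are needed, and uniqueness of the optimal support plays no part.

Theorem~\ref{thm:exist} also shows that existence alone predicts little. Take three costless suppliers of capacity one and a demand for two units worth one each. Every $M_i$ is zero, yet $u=1$ and $(z_1,z_2,z_3)=(1,0,0)$ are equilibrium profits. The bids in the proof use exclusivity clauses, and their unaccepted offers may be loss-making or even have negative prices.

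Cost-plus bids have neither feature. To analyze them we use submodularity in capacities:
\begin{equation}\label{eq:sub}
\Phi(\bk\vee\bk')+\Phi(\bk\wedge\bk')\le\Phi(\bk)+\Phi(\bk')\qquad(\bk,\bk'\in\bT),
\end{equation}
where $\vee$ and $\wedge$ are the coordinatewise maximum and minimum. The assumption of ACS is \eqref{eq:sub} at the corners of $\bT$. The contribution of the first $y$ units of supplier $i$ is
\[
L_i(y)=\Phi(y,\tb_{-i})-\Phi(0,\tb_{-i}),
\]
which rises from $L_i(0)=0$ to $L_i(\bar t_i)=M_i$.

\begin{theorem}[Uniqueness]\label{thm:unique}
Suppose that \eqref{eq:sub} holds. Then every equilibrium in cost-plus bids has the VCG outcome. Margins $\mu_1,\dots,\mu_n$ form an equilibrium if and only if
\begin{enumerate}
\item[(a)] $\mu_i(y)\ge L_i(y)$ for all $i\in N$ and $y\in T_i$; and
\item[(b)] for $S=N$ and for each $S=N\setminus\{i\}$, some policy attaining $\Pi^*(S)$ with the suppliers $S$ has $\mu_j(t_j)\le M_j$ for all $j$.
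\end{enumerate}
\end{theorem}

Condition (a) says that no quantity is sold for less than its contribution. Condition (b) says that no supplier withholds capacity that is needed, either now or to replace a single rival. The lump sums $\mu_i(y)=M_i$ for $y>0$ satisfy both conditions, so an equilibrium exists.

\section{Application to function bids}\label{sec:fb}

In the \emph{game with function bids}, $T_i=[0,\bar t_i]$ and $X(\bt)=\{\bs:\mathbf 0\le\bs\le\bt\}$. The costs $E_i(t_i)$ and $C_i(s_i)$ are non-decreasing functions of the supplier's own quantity. Revenue is $V(D,\sum_is_i)$, where $V(D,\cdot)$ is concave and non-decreasing, vanishes at zero, and has slope at most $\rho$. The distribution of $D$ is arbitrary.

ACS consider the newsvendor revenue $\rho\min(D,y)$. Our form also allows a spot market whose price is correlated with demand, and a retail price chosen after $D$ is observed, provided that revenue is concave in sales.

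Let $H_i(y)=\rho y-C_i(y)$, and let $K_i$ be the smallest maximizer of $H_i-E_i$ on $T_i$. This is the capacity that the supplier would build if it could sell everything at price $\rho$. Capacity beyond $K_i$ is never useful.

\begin{definition}
Supplier $i$ is \emph{regular} if, on $[0,K_i]$, the cost $C_i$ is convex and $E_i=\varphi_i\circ H_i$ for some convex function $\varphi_i$.
\end{definition}

If the marginal costs $c_i=C_i'$ and $e_i=E_i'$ exist, regularity says that
\[
c_i(y)\quad\text{and}\quad\frac{e_i(y)}{\rho-c_i(y)}\quad\text{are non-decreasing on }[0,K_i).
\]
The ratio is the probability of use at which the $y$th unit breaks even. If $C_i$ and $E_i$ are both convex, then the supplier is regular, because $E_i\circ H_i^{-1}$ is convex. The reservation cost of a regular supplier can also be strictly concave: take $\rho=1$, $C_i(y)=y^2/2$ and $E_i(y)=y/2-y^2/4$ on $[0,1]$.

\begin{theorem}[Exact Range of Costs]\label{thm:domain}
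Consider the game with function bids.
\begin{enumerate}
\item[(a)] If every supplier is regular, then \eqref{eq:sub} holds. In particular, $\Pi^*$ is submodular.
\item[(b)] Take any supplier that is not regular, and let $V(D,y)=\rho\min(D,y)$. There are a demand with at most two values, and two rivals with zero costs and equal capacity limits, for which $\Pi^*$ is not submodular and no equilibrium has the VCG outcome.
\end{enumerate}
\end{theorem}

Thus the regular suppliers form the unique largest class that contains the costless suppliers and guarantees an equilibrium with the VCG outcome. Combining part (a) with Theorem~\ref{thm:unique} gives uniqueness on the whole of this class.

\begin{corollary}[Equilibria with regular suppliers]\label{cor:main}
If every supplier is regular, then the cost-plus equilibria are exactly those described in Theorem~\ref{thm:unique}, and all of them have the VCG outcome. The margins $\mu_i=L_i$ form the pointwise smallest such equilibrium, and they are Lipschitz with constant $\rho$.
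\end{corollary}

The last equilibrium is explicit: its marginal prices are $c_i$ and $e_i+L_i'$, with $0\le L_i'\le\rho$. It needs neither a lump sum nor the sufficiently large exponent in the power function bids of ACS.

We next allow margins on execution. As in Section~5 of ACS, each supplier can cover the largest demand $\bar d$ and marginal execution prices are non-decreasing. We add the requirement that no marginal price is below marginal cost.

\begin{theorem}[Efficiency]\label{thm:eff}
Let $T_i=[0,\bar d]$ for all $i$, and let $V(D,\cdot)$ be constant on $[\bar d,\infty)$. Let every supplier be regular, with $C_i$ and $E_i$ continuously differentiable on $[0,\bar d]$. Consider an equilibrium with bids $P_i(s_i)$ and $R_i(t_i)$ such that each $P_i$ is convex and each of $P_i-C_i$ and $R_i-E_i$ is non-decreasing. Then the buyer's policy is efficient.
\end{theorem}

\section{Discussion of the assumptions}\label{sec:disc}

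All the games in this section are games with function bids, and the examples have newsvendor revenue.

\subsection{Case with irregular suppliers}

Theorem~\ref{thm:domain}(b) uses three suppliers. With only two, no condition on costs is needed.

\begin{proposition}[Two Suppliers]\label{prop:two}
If $n=2$, then \eqref{eq:sub} and the conclusions of Corollary~\ref{cor:main} hold whether or not the suppliers are regular.
\end{proposition}

In general, \eqref{eq:sub} cannot be replaced in Theorem~\ref{thm:unique} by submodularity of $\Pi^*$.

\begin{example}\label{ex:set}
Let $D=4$ and $\rho=1$, with no execution costs. Suppliers 1 and 2 each have two units at no cost. Suppliers 3 and 4 each have three units, with a setup cost of $1$. Give the four suppliers the sets $\{a,b\}$, $\{c,d\}$, $\{b,c\}$ and $\{b,c\}$. Then $\Pi^*(S)$ is the size of the union of the sets given to $S$, so it is submodular.

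Let suppliers 1 and 2 add the margin $(y-1)^+$, and let the others bid at cost. Then $U=U_i=J_i=3$ for all $i$, and reserving $(1,0,3,0)$ is tight. This cost-plus equilibrium earns the supply chain $3$, while $\Pi^*(N)=4$. \ $\Box$
\end{example}

\subsection{Case with margins on execution}

The hypotheses of Theorem~\ref{thm:eff} give efficiency but do not fix the division of profit.

\begin{example}\label{ex:split}
Let $D$ be uniform on $\{1,2\}$, with $\rho=10$ and $T_i=[0,2]$. The marginal costs are $(c_1,e_1)=(0,3)$, $(c_2,e_2(y))=(1,1+2(y-1)^+)$ and $(c_3,e_3)=(3,0)$. All demand is worth serving, so we compare expected costs. Serving the certain unit and the uncertain unit costs $(3,3)$ with supplier 1 and $(3,\frac32)$ with supplier 3. With supplier 2 it costs $(2,\frac32)$, plus $((t_2-1)^+)^2$ in total. The least cost is $\frac72$. Without supplier 3 it is $\min_z(\frac92-z+z^2)=\frac{17}4$, so $M_3=\frac34$.

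Let supplier 2 raise its execution price to $2$, let supplier 3 add a lump sum of $\frac12$, and let all other prices equal costs. The buyer's least payment is $5$, and it stays $5$ without any one supplier. It falls to $4$ if supplier 2 bids at cost, and to $\frac92$ if supplier 3 does. Reserving $(0,1,1)$ gives supplier profits $(0,1,\frac12)$ and is therefore tight. In this equilibrium supplier 3 earns less than $M_3$. \ $\Box$
\end{example}

Smoothness cannot be dropped from Theorem~\ref{thm:eff}, even for convex costs.

\begin{example}\label{ex:kink}
Let $D$ be uniform on $\{2,3,4\}$, with $\rho=12$ and $T_i=[0,4]$. Suppliers 3 and 4 have $(c,e)=(0,8)$ and bid at cost. Suppliers 1 and 2 have reservation cost $12(y-2)^+$.

Supplier 1 has marginal execution cost $3$ on its first unit and $9$ thereafter. It quotes $6$ and $9$ respectively, with $R_1(y)=2+12(y-1)^+$ for $y>0$. Supplier 2 has marginal execution cost $6$. It quotes $9$, with $R_2(y)=1+12(y-2)^+$ for $y>0$.

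Capacity priced at $12$ can be ignored. Apart from the lump sums, the buyer's profit is then a piecewise linear function of $t_3+t_4$ with integer breakpoints. Its maximum, before the lump sums $2$ and $1$ are paid, is as follows.
\begin{center}
\begin{tabular}{l|ccc}\hline
 & 2 absent & 2 as bid & 2 at cost\\\hline
1 absent & 8 & 11 & 14\\
1 as bid & 12 & 13 & 16\\
1 at cost & 15 & 16 & 20\\\hline
\end{tabular}
\end{center}
Hence $U=U_i=10$ for all $i$, and $(J_1,J_2,J_3,J_4)=(15,14,10,10)$. Reserving $(1,2,1,0)$ gives the buyer $10$ and the suppliers $(5,4,0,0)$, so it is tight. This equilibrium earns the supply chain $19$, while $\Pi^*(N)=20$. \ $\Box$
\end{example}

\subsection{Case with prices below marginal cost}

If margins may decrease, then most of the profit can be lost.

\begin{proposition}[Worst Equilibrium]\label{prop:poa}
For any costs and bids, every equilibrium earns the supply chain at least $\Pi^*(N)/n$. For every $n\ge2$ this bound is attained, with $\Pi^*(N)>0$, by an instance with continuously differentiable convex costs and bids satisfying $P_i=C_i$ and $R_i(t_i)\ge E_i(t_i)$.
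\end{proposition}

\section{Concluding discussion}\label{sec:concl}

Function bids coordinate the supply chain well beyond the case of linear execution costs. What matters is that a supplier's later units cost at least as much to run as its earlier ones, and need at least as much use to break even. Under this condition the VCG outcome is the only outcome of cost-plus bidding. No weaker condition on individual suppliers guarantees even that it is an equilibrium.

The bid format also matters. Margins on execution can change the division of profit, and they can cause inefficiency when costs have kinks. Marginal prices below marginal cost can reduce the profit by a factor of $n$.

We have not treated mixed strategies, private costs, or a retail price that is fixed before demand is observed. Nor have we described all equilibria with irregular suppliers when each bid may depend only on the supplier's own quantities.

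\newpage
\renewcommand{\thesection}{A}
\setcounter{subsection}{0}
\setcounter{equation}{0}
\renewcommand{\theequation}{A-\arabic{equation}}

\section*{Appendix}

\subsection{Proof of Lemma~\ref{lem:test}}

The number $Z_i=J_i-U_i\ge0$ does not depend on the bid of supplier $i$. Whatever that bid is, every policy $x$ that is optimal for the buyer satisfies
\begin{equation}\label{a:br}
\pi_i(x)=\Pi(x)-\sum_{j\ne i}\pi_j(x)-U\le J_i-U\le Z_i .
\end{equation}
Bidding at cost earns zero. Adding a lump sum $z$ with $0\le z<Z_i$ earns $z$, because the buyer can then obtain $J_i-z>U_i$ and must use supplier $i$ to do so. Hence the bids form an equilibrium exactly when the chosen policy has $\pi_i(x)=Z_i$ for all $i$. By \eqref{a:br}, this means that $U_i=U$ for all $i$ and the chosen policy is tight.

Finally, suppose that some policy is tight. Among the buyer's optimal policies we have $\Pi(x)=U+\sum_i\pi_i(x)$, and by \eqref{a:br} this is largest exactly at the tight ones. \qed

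\subsection{Proof of Theorem~\ref{thm:exist}}

Necessity follows from Lemma~\ref{lem:test}, since $z_i=Z_i\ge0$, $U\ge\Pi^*(\emptyset)$ and $J_i\ge\Pi^*(\{i\})$.

For sufficiency, let $W(\bt)$ be the largest supply chain profit with reservation exactly $\bt$. For each $j$, fix $\mathbf a^j\in\bT$ whose only positive coordinate is the $j$th. Let $P_j=C_j$ and $R_j=E_j+m_j$, where
\[
m_j(\bt)=0\ \text{ if }t_j=0,\qquad m_j(\bt^\circ)=z_j,\qquad m_j(\mathbf a^j)=W(\mathbf a^j)-u,
\]
and $m_j=\Lambda$ at all other points. These rules agree where they overlap: if $\mathbf a^j=\bt^\circ$, then $z_i=0$ for $i\ne j$ and so $z_j=W(\bt^\circ)-u$. Take $\Lambda$ larger than $\Pi^*(N)-u$ and all the values displayed. Then each $m_j$ is lower semi-continuous.

The buyer earns $u$ at $\bt^\circ$ and at every $\mathbf a^j$, at most $u$ at $\mathbf 0$, and less than $u$ elsewhere. Since $n\ge2$, we have $U_i=U=u$.

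Now let supplier $i$ bid at cost. The buyer earns $u+z_i$ at $\bt^\circ$, and $u$ at $\mathbf a^j$ for $j\ne i$. If she uses no rival of $i$, she earns at most $\Pi^*(\{i\})\le u+z_i$. At any other reservation she pays a margin $\Lambda$ and earns less than $u$. So $J_i=u+z_i$ and $x^\circ$ is tight, and Lemma~\ref{lem:test} applies.

For the last statement, take $x^\circ$ efficient. Then $M_i\ge0$, with $M_i=0$ when $t_i^\circ=0$. With $u=U^*$ and $z_i=M_i$, condition \eqref{eq:nec} becomes \eqref{eq:exact}. \qed

\subsection{Proof of Theorem~\ref{thm:unique}}

The function $\Phi$ is non-decreasing. By \eqref{eq:sub} it has decreasing differences: the gain from raising one coordinate is non-increasing in the others. Raising the coordinates one at a time gives, for $\bk\le\bk'$,
\begin{equation}\label{a:two}
\sum_j\big[\Phi(\bk')-\Phi(k_j,\bk'_{-j})\big]\le\Phi(\bk')-\Phi(\bk)\le\sum_j\big[\Phi(k'_j,\bk_{-j})-\Phi(\bk)\big].
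\end{equation}
Under cost-plus bids, $\pi_j(x)=\mu_j(t_j)$. Since margins are non-decreasing,
\begin{equation}\label{a:red}
U=\max_{\bk\in\bT}\Big\{\Phi(\bk)-\sum_j\mu_j(k_j)\Big\},\qquad
J_i=\max_{\bk\in\bT}\Big\{\Phi(\bk)-\sum_{j\ne i}\mu_j(k_j)\Big\}.
\end{equation}
Call $\bk$ a \emph{maximizer} if it attains the first maximum. If $x=(\bt,\bs)$ is optimal for the buyer, then $\bt$ is a maximizer and $\Pi(x)=\Phi(\bt)$.

\emph{The outcome.} Consider an equilibrium with chosen policy $x=(\bt,\bs)$, and write $\pi_j=\mu_j(t_j)=J_j-U$. Let $\bk$ be any maximizer. Evaluating the problem for $J_j$ at $(\bar t_j,\bk_{-j})$ gives
\begin{equation}\label{a:key}
\Phi(\bar t_j,\bk_{-j})-\Phi(\bk)\le\pi_j-\mu_j(k_j)\qquad(j\in N).
\end{equation}
For $\bk=\bt$ the right sides vanish, so \eqref{a:two} gives $\Phi(\tb)\le\Phi(\bt)$. Thus $x$ is efficient and $U+\sum_j\pi_j=\Phi(\tb)$.

For any maximizer $\bk$, the right sides of \eqref{a:key} therefore sum to $\Phi(\tb)-\Phi(\bk)$. By \eqref{a:two}, the left sides sum to at least this amount. So \eqref{a:key} holds with equality for every $j$.

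Fix $i$. Since $U_i=U$, there is a maximizer $\bk$ with $k_i=0$. The equality for $j=i$ and decreasing differences give
\begin{equation}\label{a:pi}
\pi_i=\Phi(\bar t_i,\bk_{-i})-\Phi(\bk)\ge M_i .
\end{equation}
Summing the equalities for $j\ne i$, and applying \eqref{a:two} with $\bk'=(0,\tb_{-i})$, gives
\[
\Phi(\tb)-\Phi(\bk)-\pi_i\ge\Phi(0,\tb_{-i})-\Phi(\bk).
\]
Hence $\pi_i\le M_i$, and the outcome is VCG.

\emph{Necessity of (a) and (b).} Keep the same $i$ and $\bk$. Comparing $\bk$ with $(y,\bk_{-i})$ in \eqref{a:red} gives
\[
\mu_i(y)\ge\Phi(y,\bk_{-i})-\Phi(\bk)\ge L_i(y),
\]
which is (a). The policy $x$ proves (b) for $S=N$.

Let $\mathbf z=\bt\vee\bk$. By \eqref{a:key}, $\mu_j(z_j)\le M_j$ for all $j$. Also $\Phi(\mathbf z)=\Pi^*(N)$, because $\mathbf z\ge\bt$. Decreasing differences and \eqref{a:pi} give
\[
\Phi(\mathbf z)-\Phi(0,\mathbf z_{-i})\le\Phi(z_i,\bk_{-i})-\Phi(\bk)\le\pi_i=M_i .
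\]
So $\Phi(0,\mathbf z_{-i})=\Pi^*(N\setminus\{i\})$. A policy attaining $\Phi(0,\mathbf z_{-i})$ proves (b) for $S=N\setminus\{i\}$.

\emph{Sufficiency.} The left inequality of \eqref{a:two}, with $\bk'=\tb$, says that
\[
\Phi(\bk)-\sum_jL_j(k_j)\le U^*\qquad\text{for all }\bk .
\]
By (a) and \eqref{a:red}, $U\le U^*$ and $J_i\le U^*+M_i$. Condition (b) for $N\setminus\{i\}$ gives
\[
U_i\ge\Pi^*(N\setminus\{i\})-\sum_{j\ne i}M_j=U^*,
\]
so $U_i=U=U^*$. The policy $x$ given by (b) for $N$ earns the buyer $U^*+\sum_j(M_j-\mu_j(t_j))\ge U^*$. It is therefore optimal for her, and $\pi_j(x)=M_j\ge J_j-U$ for all $j$. By \eqref{a:br} it is tight, and Lemma~\ref{lem:test} applies. \qed

\subsection{Proof of Theorem~\ref{thm:domain}(a)}

We use the following theorem of \citet{Shapley62}. In a finite complete bipartite graph with real edge weights, let $A(Q)$ be the largest weight of a matching (not necessarily perfect) whose vertices on the first side lie in $Q$. Then $A$ is a submodular set function.

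\emph{Step 1: truncation.} To \emph{cut} supplier $i$ to $z$ is to replace $t_i$ and $s_i$ by $\min(t_i,z)$ and $\min(s_i,z)$. Cutting to $K_i$ never lowers $\Pi$. Indeed, in a state with $s_i>K_i$, the loss of revenue net of execution cost is at most
\[
H_i(s_i)-H_i(K_i)\le E_i(s_i)-E_i(K_i)\le E_i(t_i)-E_i(K_i),
\]
and the last expression is the saving in reservation cost.

The definition of $K_i$ also gives $H_i(y)<H_i(K_i)$ for $y<K_i$. Since $H_i$ is concave on $[0,K_i]$, it is strictly increasing there.

\emph{Step 2: blocks and slots.} Fix $\delta>0$. Let $\Phi_\delta(\bk)$ be the largest profit of a policy that has $t_i\le\min(k_i,K_i)$ for all $i$ and whose quantities are all multiples of $\delta$. Rounding quantities down raises no cost, so Step~1 gives
\begin{equation}\label{a:grid}
\Phi(\bk)-n\rho\delta\le\Phi_\delta(\bk)\le\Phi(\bk).
\end{equation}

For $1\le l\le K_i/\delta$, the \emph{block} $b=(i,l)$ is the interval $[(l-1)\delta,l\delta]$ of supplier $i$'s capacity. Let $c_b$, $e_b$ and $h_b=\rho\delta-c_b>0$ be the increments of $C_i$, $E_i$ and $H_i$ over it. By regularity, $c_{il}$ and $e_{il}/h_{il}$ are non-decreasing in $l$. Let $Q(\bk)$ be the set of blocks with $l\delta\le k_i$.

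Take \emph{slots} $m=1,2,\dots$, as many as there are blocks, and let
\[
v_m=V(D,m\delta)-V(D,(m-1)\delta).
\]
In every state, $\rho\delta\ge v_1\ge v_2\ge\cdots$. Give the edge between block $b$ and slot $m$ the weight
\[
w(b,m)=\EE(v_m-c_b)^+-e_b .
\]
We claim that $\Phi_\delta(\bk)=A(Q(\bk))$.

\emph{Step 3: a fixed reservation.} Fix a reservation $\bt$ on the grid, with $t_i\le K_i$. Each supplier's first blocks are its cheapest to run, so nothing changes if we allow any subset of $Q(\bt)$ to be run. Sort the execution costs of these blocks as $c_{(1)}\le c_{(2)}\le\cdots$. Since $v_m-c_{(m)}$ is non-increasing in $m$, the best second-stage profit is $\sum_m(v_m-c_{(m)})^+$.

Any other assignment $b\mapsto m(b)$ of $Q(\bt)$ to distinct slots gives a sum $\sum_b(v_{m(b)}-c_b)^+$ that is no larger. To see this, run the $r$ blocks whose terms are positive. They bring revenue $v_1+\dots+v_r$, which is at least the total value of their slots.

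The sorted assignment does not depend on the state. Hence the best grid profit with reservation $\bt$ is the largest weight of a matching that covers exactly the blocks $Q(\bt)$. In particular, $\Phi_\delta(\bk)\le A(Q(\bk))$.

\emph{Step 4: earlier blocks are better.} Write
\[
w(b,m)=h_b\left[\EE\Big(1-\frac{\rho\delta-v_m}{h_b}\Big)^+-\frac{e_b}{h_b}\right].
\]
For $b=(i,l)$, both factors are non-increasing in $l$, and the first is positive. So if $w((i,l),m)>0$, then $w((i,l'),m)\ge w((i,l),m)$ for all $l'<l$.

Take a matching attaining $A(Q(\bk))$ that has only positive weights. If it uses $r_i$ blocks of supplier $i$, replace them, in order, by $(i,1),\dots,(i,r_i)$. Its weight does not fall. It now covers exactly $Q(\bt)$, where $t_i=r_i\delta\le\min(k_i,K_i)$. Step~3 gives $\Phi_\delta(\bk)\ge A(Q(\bk))$, which proves the claim.

Finally, $Q(\bk\vee\bk')=Q(\bk)\cup Q(\bk')$ and $Q(\bk\wedge\bk')=Q(\bk)\cap Q(\bk')$. By Shapley's theorem, $\Phi_\delta$ satisfies \eqref{eq:sub}. Letting $\delta\to0$ in \eqref{a:grid} completes the proof. \qed

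\subsection{Proof of Theorem~\ref{thm:domain}(b)}

Call the given supplier 3 and drop its subscript. Let rivals 1 and 2 have zero costs and capacity $\varepsilon$ each. Let $g(a)$ be the optimal profit with supplier 3 and $a$ units of free capacity. Free capacity may be used first, so
\[
g(a)=\rho\,\EE\min(D,a)+\max_{0\le t\le\bar t}\Big\{\EE\,\hat H\big(\min(t,(D-a)^+)\big)-E(t)\Big\},
\]
where $\hat H(y)=\max_{0\le z\le y}H(z)$.

Suppose that $g(2\varepsilon)+g(0)>2g(\varepsilon)$. Then $\Pi^*$ is not submodular, and
\[
U^*+M_3=2g(\varepsilon)-g(2\varepsilon)<g(0)=\Pi^*(\{3\}).
\]
By \eqref{eq:nec}, no equilibrium has the VCG outcome. It therefore suffices to assume that
\begin{equation}\label{a:mid}
g(2\varepsilon)+g(0)\le2g(\varepsilon)
\end{equation}
for every $\varepsilon>0$ and every demand with at most two values, and to deduce that the supplier is regular. We may assume $K>0$. Below, $a$ ranges over $\{0,\varepsilon,2\varepsilon\}$.

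\emph{Step 1: monotonicity.} For $0<q\le1$ and $y\ge0$, put
\[
G_q(y)=\max\{qH(z)-E(z):0\le z\le\min(y,\bar t)\}.
\]
This function is non-decreasing, and it is $\rho$-Lipschitz because costs are non-decreasing. For $\varepsilon\le y$, let $D=y+\varepsilon$ with probability $q$, and $D=0$ otherwise. Then $g(a)=q\rho a+G_q(y+\varepsilon-a)$. By \eqref{a:mid}, $G_q$ is midpoint concave, and hence concave.

A concave non-decreasing function that is constant on an interval stays constant from there on. Therefore
\begin{equation}\label{a:mono}
G_q(y)<\sup G_q\quad\Longrightarrow\quad qH(z)-E(z)<qH(y)-E(y)\ \text{ for all }z<y .
\end{equation}
Taking $q=1$ and using the definition of $K$, we find that $H-E$ is strictly increasing on $[0,K]$. It thus equals $G_1$ there. So $C+E$ is continuous on $[0,K]$, and so are its non-decreasing summands $C$ and $E$. Moreover, $H$ is strictly increasing on $[0,K]$, and $\hat H=H$ there.

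\emph{Step 2: $C$ is convex.} Let $0\le y-\varepsilon<y+\varepsilon<K$. Let $D=y+\varepsilon$ with probability $\eta>0$, and $D=\bar t+2\varepsilon$ otherwise. Then
\[
g(a)=\rho a+\max_t\big\{\eta H(\min(t,y+\varepsilon-a))+(1-\eta)\hat H(t)-E(t)\big\}.
\]
For $t\le y+\varepsilon$, the expression in braces is at most $G_1(y+\varepsilon)$. At $t=K$ it is at least $G_1(K)-\eta H(K)$, which is larger when $\eta$ is small. For such $\eta$, we may restrict the maximum to $t>y+\varepsilon$. This gives
\[
g(a)=\rho a+\eta H(y+\varepsilon-a)+\text{a constant independent of }a.
\]
By \eqref{a:mid} and continuity, $H$ is concave on $[0,K]$. Hence $C$ is convex there.

\emph{Step 3: $\varphi=E\circ H^{-1}$ is convex.} By Step~1, $\varphi$ is continuous on $[0,H(K)]$, and its chords have slopes in $[0,1)$. Suppose that it is not convex. Then there is an interval $[u_1,u_3]$ on which its convex envelope is affine, equals $\varphi$ at both ends, and lies strictly below $\varphi$ in between. Let $q_0\in[0,1)$ be the slope on this interval, and fix $u_2\in(u_1,u_3)$.

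Both $u_1$ and $u_3$ maximize $q_0u-\varphi(u)$ on $[0,H(K)]$, and $u_2$ does not. Take $q\in(q_0,1]$ close enough to $q_0$ that $qu-\varphi(u)$ is still larger at $u_1$ than at $u_2$. Its value at $u_3$ exceeds its value at every $u\le u_2$ by at least $(q-q_0)(u_3-u_2)$. This contradicts \eqref{a:mono} with $y=H^{-1}(u_2)$ and $z=H^{-1}(u_1)$. \qed

\subsection{Proof of Corollary~\ref{cor:main}}

Theorem~\ref{thm:unique} applies by Theorem~\ref{thm:domain}(a). Cutting a reservation by $\varepsilon$ loses at most $\rho\varepsilon$ in revenue and raises no cost. So $L_i$ is $\rho$-Lipschitz, and it is an admissible margin. These margins satisfy (a), and they satisfy (b) because $L_i\le M_i$. By (a), they are the smallest equilibrium margins. \qed

\subsection{Proof of Theorem~\ref{thm:eff}}

Let $x$ be tight. We repeatedly use the following property:
\begin{equation}\label{a:one}
\Pi(x')\le\Pi(x)\quad\text{if, for some $i$, we have $t'_j\le t_j$ and $s'_j\le s_j$ for all }j\ne i .
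\end{equation}
It holds because $\pi_j(x')\le\pi_j(x)$ for $j\ne i$, while a tight policy maximizes $\Pi-\sum_{j\ne i}\pi_j$. The plan is to split the move from $x$ to an efficient policy into moves of this kind.

\emph{Step 1: execution in merit order.} Cutting every supplier $j$ to $K_j$ does not lower $\Pi$ and raises no $\pi_j$. Since $x$ is optimal for the buyer, none of these profits changes. The new policy is tight, so we may assume $t_j\le K_j$ for all $j$.

For $i\ne j$ and rational $\varepsilon>0$, consider raising $s_i$ by $\varepsilon$, lowering $s_j$ by $\varepsilon$, or doing both. By \eqref{a:one}, each change is feasible and strictly profitable for the supply chain only on a null set of states. Let $Y=\sum_js_j$, and let $v_+$ and $v_-$ be the right and left derivatives of $V(D,\cdot)$ at $Y$, with $v_-=\infty$ if $Y=0$. Then, almost surely,
\[
\max\big(\{v_+\}\cup\{c_j(s_j):s_j>0\}\big)\le\min\big(\{v_-\}\cup\{c_i(s_i):s_i<t_i\}\big).
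\]
Any number between the two sides is a Lagrange multiplier, so $\bs$ maximizes the concave function $V-\sum_jC_j$ on $[\mathbf 0,\bt]$. By the buyer's optimality, $\bs$ also maximizes $V-\sum_jP_j$ almost surely. It therefore maximizes the average of these two functions, and every maximizer of the average maximizes both.

The functions $(C_j+P_j)/2$ are continuous and convex on $[0,t_j]$. Under these costs, a cheapest way to supply a total $y\le\sum_jt_j$ is to load capacity in order of marginal cost, with ties broken by index. This gives non-decreasing functions $\sigma_j(y)$ with sum $y$, which are thus 1-Lipschitz. Replacing each $s_j$ by $\sigma_j(Y)$ preserves the profits of both the buyer and the supply chain. By Lemma~\ref{lem:test}, the policy remains tight.

Let $a_j=\sigma_j'\ge0$ on $[0,\sum_it_i]$, and $a_j=0$ beyond. We now have
\[
t_j=\int_0^\infty a_j\,dy,\qquad s_j=\int_0^Ya_j\,dy,\qquad \sum_{j\in N}a_j=1\ \text{ a.e.\ on }\Big[0,\sum_it_i\Big].
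\]
In the same way, using the costs $C_j$, choose an efficient policy $x^*$ with $t_j^*\le K_j$ that is represented by functions $a_j^*$ and a total $Y^*$. Put $a_0^*=1-\sum_{j\in N}a_j^*$. This function vanishes a.e.\ on $[0,Y^*]$.

\emph{Step 2: one supplier at a time.} For $i\in\{0\}\cup N$ and $0<\varepsilon\le1$, define $x^{i,\varepsilon}$ by
\begin{align*}
t_j^{i,\varepsilon}&=\int_0^\infty(1-\varepsilon a_i^*)a_j\,dy+\varepsilon t_j^*\mathbf 1_{\{j=i\}},\\
s_j^{i,\varepsilon}&=\int_0^Y(1-\varepsilon a_i^*)a_j\,dy+\varepsilon s_j^*\mathbf 1_{\{j=i\}}.
\end{align*}
Then $0\le s_j^{i,\varepsilon}\le t_j^{i,\varepsilon}$, and no supplier other than $i$ has a quantity that exceeds its value in $x$. So $\Pi(x^{i,\varepsilon})\le\Pi(x)$ by \eqref{a:one}. If $t_i^{i,\varepsilon}>\bar d$, we read this inequality with the costs extended along their tangents at $\bar d$. It remains valid, since cutting supplier $i$ to $\bar d$ loses no revenue and raises no cost.

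The total executed under $x^{i,\varepsilon}$ is $\int_0^\infty f\,dy$, where
\[
f=(1-\varepsilon a_i^*)\mathbf 1_{[0,Y]}+\varepsilon a_i^*\mathbf 1_{[0,Y^*]}
\]
takes values in $[0,1]$. The marginal revenue $v(y)$ is non-increasing, so the revenue is at least
\[
\int_0^\infty vf\,dy=V(D,Y)+\varepsilon\int_Y^{Y^*}va_i^*\,dy .
\]
Insert this bound into $\Pi(x^{i,\varepsilon})-\Pi(x)\le0$, divide by $\varepsilon$, and let $\varepsilon\to0$. The limit passes through the expectation because marginal costs are continuous and bounded. Now sum over $i\in\{0\}\cup N$ and use $\sum_{i=0}^na_i^*=1$. The result is
\begin{equation}\label{a:lin}
\EE[V(D,Y^*)-V(D,Y)]\le\sum_j\Big(e_j(t_j)(t_j^*-t_j)+\EE\big[c_j(s_j)(s_j^*-s_j)\big]\Big).
\end{equation}

\emph{Step 3: regularity.} Write $\Gamma_F(y,z)=F(y)-F(z)-F'(z)(y-z)$. By \eqref{a:lin}, the inequality $\Pi(x^*)\le\Pi(x)$ will follow if every supplier satisfies
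\begin{equation}\label{a:breg}
\Gamma_E(t^*,t)+\EE\,\Gamma_C(s^*,s)\ge0,
\end{equation}
where we have dropped the subscript $j$. Since $C$ is convex on $[0,K]$, we always have $\Gamma_C(s^*,s)\ge0$. This settles the case $t=t^*$.

Otherwise, let $(\hat t,\hat s)$ be whichever of $(t,s)$ and $(t^*,s^*)$ has the larger reservation, and let $q=\Pr(\hat s=\hat t\,)$. On the event $\hat s=\hat t$, either $s^*\le t^*<t=s$ or $s\le t<t^*=s^*$. In both cases, monotonicity of $c$ gives $\Gamma_C(s^*,s)\ge\Gamma_C(t^*,t)$. The left side of \eqref{a:breg} is thus at least $\Gamma_{E+qC}(t^*,t)$. It remains to show that $E+qC$ is convex on $[0,\hat t\,]$.

Cutting this supplier from $\hat t$ to $z<\hat t$ cannot raise the supply chain profit, by \eqref{a:one} or by efficiency of $x^*$. Hence
\[
E(\hat t\,)-E(z)\le\Pr(\hat s>z)\,\big(H(\hat t\,)-H(z)\big).
\]
Let $z\uparrow\hat t$. By convexity of $\varphi$, the non-decreasing ratio $\kappa=e/(\rho-c)$ is at most $q$ on $[0,\hat t\,)$. On that interval,
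\[
e+qc=q\rho-(q-\kappa)(\rho-c).
\]
Both $q-\kappa$ and $\rho-c$ are non-negative and non-increasing, so $e+qc$ is non-decreasing. This proves \eqref{a:breg}.

Thus $x$ is efficient. All tight policies have the same supply chain profit, so the buyer's policy is efficient too. \qed

\subsection{Proof of Proposition~\ref{prop:two}}

It suffices to treat $k_1\ge k_1'$ and $k_2\le k_2'$. Let $x$ attain $\Phi(\bk\vee\bk')$ and let $x'$ attain $\Phi(\bk\wedge\bk')$. Form a new policy by giving supplier 1 the larger of its two quantities and supplier 2 the smaller, both for reservation and for execution in every state. Form a second policy by the opposite choices. The first is feasible for $\bk$ and the second for $\bk'$. Their combined cost equals that of $x$ and $x'$.

Let $\Delta_j=s_j-s_j'$. In every state, the two new total quantities have the same sum as the two old ones. They differ by $\big||\Delta_1|-|\Delta_2|\big|$, which is at most the old difference $|\Delta_1+\Delta_2|$. By concavity, the combined revenue does not fall. This proves \eqref{eq:sub}. The proof of Corollary~\ref{cor:main} uses regularity only to obtain \eqref{eq:sub}, so its conclusions follow. \qed

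\subsection{Proof of Proposition~\ref{prop:poa}}

The function $V(D,\cdot)$ is subadditive, so $\Pi^*(N)\le\sum_i\Pi^*(\{i\})$. By \eqref{eq:nec}, the supply chain profit in an equilibrium is at least $\max_i\Pi^*(\{i\})$, and hence at least $\Pi^*(N)/n$.

For equality, take newsvendor revenue with $D=2n$ and $\rho=1$. Let $T_i=[0,2n]$ and $C_i=0$. Let $E_i(y)=y^2/4$ for $y\le2$, and $E_i(y)=y-1$ for $y\ge2$. Then $y-E_i(y)\le1$, with equality for $y\ge2$, so $\Pi^*(N)=n$.

Let every supplier bid $P_i=0$ and charge the flat fee $E_i(2n)=2n-1$ for any positive reservation. The buyer earns $1$ by reserving $2n$ from any one supplier, and can do no better. If supplier $i$ bids at cost, she earns at most $1$ from that supplier alone, and at most $1$ if she pays a rival's fee. So $U=U_i=J_i=1$ for all $i$, and reserving $2n$ from one supplier is tight. By Lemma~\ref{lem:test}, this is an equilibrium with supply chain profit $1$. \qed

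\end{document}
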